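# A universal smooth feedback for the rendezvous of unicycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roza, Maggiore and Scardovi showed that a static $C^1$ feedback of body-frame relative positions brings unicycles to rendezvous on a rooted digraph, provided its gain exceeds a threshold obtained from the whole network. We give one explicit feedback that works for every number of robots, every rooted digraph and every dimension. It can be chosen polynomial, or real-analytic with arbitrarily small input bounds. The diameter decays like $t^{-1}$ for a $C^{1,1}$ version and like $t^{-1/2}$ for the analytic versions, and both exponents are optimal in their regularity classes. We also show that the graph must be fixed: no locally Lipschitz static feedback works for all teams under switching, even if the graph is always a directed Hamiltonian cycle.

## 1. The problem and known results

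Robot $i\in\{1,\dots,n\}$ has position $x_i\in\mathbb R^d$, $d\ge2$, and unit heading $h_i$. Its inputs are $u_i$ and $\Omega_i$:

$$\dot x_i=u_ih_i,\qquad \dot h_i=\Omega_i,\qquad \Omega_i\perp h_i .$$

For $d=2$ this is the unicycle, with $\Omega_i=\omega_iJh_i$, where $J$ is rotation by $\pi/2$.

An edge $i\to j$ of the sensing digraph $G$ means that robot $i$ measures $x_j-x_i$ in its own body frame. The inputs must be functions of these measurements alone. The robots have no clock, memory, communication or knowledge of relative headings. We call $G$ *rooted* if some vertex is reachable from every vertex, that is, if $G$ contains a reverse directed spanning tree.

Let $D=\max_{i,j}|x_i-x_j|$, $D_0=D(0)$ and $\Gamma=\{D=0\}$. The set $\Gamma$ is *uniformly globally asymptotically stable* (UGAS) if all solutions exist for $t\ge0$ and satisfy $D(t)\le\beta(D_0,t)$ for a class $\mathcal{KL}$ function $\beta$.

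Each robot gives its neighbours weights $p_{ij}>0$ and forms

$$z_i=\sum_j p_{ij}(x_j-x_i).$$

Dropping the index, write $r=|z|$, $a=z\cdot h$ and $z^\perp=z-ah$. In the plane put $b=z\cdot Jh$, so that $(a,b)$ are the body coordinates of $z$.

To my knowledge, the best previous result for static differentiable feedback on general digraphs is the following.

> **Theorem (Roza, Maggiore and Scardovi [1]).** Let $d=2$. For each rooted weighted digraph there is $k^\star>0$ such that, for $k>k^\star$, the feedback
> $$u=ra,\qquad \omega=-kb \tag{1}$$
> makes $\Gamma$ globally asymptotically stable.

The threshold $k^\star$ comes from extrema that depend on the entire weighted graph. The feedback is therefore distributed, but its tuning is not. It is also unbounded and not $C^2$. No rate is stated in [1], although its Lyapunov inequality gives $O(1/t)$ on strongly connected graphs.

Other solutions use time-varying feedback [2], discontinuous feedback [3], or undirected graphs [4]. The later controller of [5] also aligns headings, but it is designed for directed trees, uses polar coordinates and is almost global. For a dynamic model in three dimensions, [6] obtains practical rendezvous. Independence of the network is a real restriction even for linear agents, where fixed-gain protocols can lose stability as the network grows [7].

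## 2. New results

Each robot normalizes its own weights so that their sum is at most $1$. For example, it may average over its neighbours. Consider the feedback

$$u=A(r)\frac ar-B(r),\qquad \Omega=C(r)\frac{z^\perp}{r},\tag{2}$$

with both inputs zero at $z=0$. Call it *admissible* if it is locally Lipschitz, the functions $A,B,C$ are continuous and vanish at $0$, $B$ is nondecreasing, and for all $r>0$,

$$0<2B(r)\le A(r),\qquad C(r)\int_0^rB\ \ge\ \bigl(A(r)+B(r)\bigr)^2. \tag{3}$$

These conditions do not involve the network.

**Theorem 1 (universal rendezvous).** *Let $n,d\ge2$ and let $G$ be fixed. Let each robot use an admissible feedback, not necessarily the same one. Then $\Gamma$ is UGAS if and only if $G$ is rooted.*

*Suppose $G$ is rooted and, for some $q>0$, every robot has $A(r)\asymp r^{q+1}$ as $r\to0$. Then for each $\bar D$ there is $M$ such that all solutions with $D_0\le\bar D$ satisfy*

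$$D(t)\le \frac{MD_0}{(1+D_0^{\,q}t)^{1/q}} \tag{4}$$

*and $\int_0^\infty|u_i|\,dt\le MD_0$. In particular, all robots converge to one point and their inputs tend to zero. The constant $M$ may depend on the network.*

Here are three admissible feedbacks, written for the plane. In dimension $d$, replace $\omega$ by $\Omega$ and $b$ by $z^\perp$.

| | $u$ | $\omega$ | regularity | $q$ |
|---|---|---|---|---|
| F1 | $ra-\frac12r^2$ | $14\,b$ | $C^{1,1}$ | 1 |
| F2 | $r^2(1+r^2)a-r^4$ | $12(1+r^2)^2b$ | polynomial | 2 |
| F3 | $\dfrac{r^2a}{(1+r^2)^{3/2}}-\dfrac{r^4}{2(1+r^2)^2}$ | $\dfrac{23\,b}{\sqrt{1+r^2}}$ | analytic, bounded | 2 |

In each case $2B\le A$, so it suffices to check $C\int_0^rB\ge\frac94A^2$.

- For F1, $(A,B,C)=(r^2,\ r^2/2,\ 14r)$ and $C\int_0^r B=\frac73A^2$.
- For F2, $(A,B,C)=(r^3(1+r^2),\ r^4,\ 12r(1+r^2)^2)$ and $C\int_0^r B=\frac{12}5A^2$.
- For F3, $(A,B,C)=(\sigma^3,\ \sigma^4/2,\ 23\sigma)$ with $\sigma(r)=r/\sqrt{1+r^2}$. Concavity gives $\sigma(s)\ge s\sigma(r)/r$ for $s\le r$. Hence $\int_0^rB\ge r\sigma^4/10\ge\sigma^5/10$ and $C\int_0^r B\ge\frac{23}{10}A^2$.

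Multiplying $(A,B,C)$ by a positive constant preserves admissibility. Each robot can therefore scale F3 to meet its own speed and turning limits. For F1, the constant $M$ does not depend on $\bar D$.

Exchanging the front and back of each robot changes (1) into $u=ra$, $\omega=kb$. Thus F1 is the feedback of [1] with one extra term, $-r^2/2$, and with $k=14$. With unnormalized weights, the same calculation shows that robot $i$ may use any gain $k_i\ge14\sum_jp_{ij}$.

The next results show that Theorem 1 is sharp in two respects. They concern identical planar robots, each with exactly one neighbour. Any static feedback is then a map $K=(u,\omega)$ of the neighbour's body-frame position $\zeta=a+\mathrm ib\in\mathbb C$. We do not assume the form (2).

**Theorem 2 (optimal rates).** *Let $K$ be $C^1$ with $K(0)=0$. Suppose it makes $\Gamma$ locally asymptotically stable on every directed cycle.*

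*(a) Then $\nabla u(0)=0$, and on a directed cycle no solution with $D_0>0$ converges exponentially. If $K$ is locally $C^{1,1}$, every such solution defined for all $t\ge0$ has $\liminf_{t\to\infty}tD(t)>0$.*

*(b) If $K$ is $C^3$ and (4) holds on the two-robot cycle for all small $D_0$, then $q\ge2$.*

**Theorem 3 (no universal feedback under switching).** *Let $K:\mathbb C\setminus\{0\}\to\mathbb R^2$ be locally Lipschitz. There exist $n\ge2$, $\tau>0$, a graph signal $G(t)$ and a maximal solution such that:*

- *$G(t)$ is constant on each interval $[m\tau,(m+1)\tau)$ and is always a directed cycle through all $n$ robots;*
- *all distances between robots stay above a positive constant.*

Nothing is assumed at $\zeta=0$. The theorem therefore also covers bearing-only feedbacks that are Lipschitz in the bearing, and feedbacks that keep turning at rendezvous.

In [1] the graph is taken to be fixed "for simplicity of exposition". For the feedback used there, the assumption is essential.

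**Proposition 4.** *There is one $n$ such that, for every gain $k\ne0$ and every dwell time $\tau>0$, the conclusion of Theorem 3 holds for the feedback (1) with unit weights.*

**Origins of the methods.** A Lyapunov function made of a radial term and a term linear in $z\cdot h$ appears in [1], as does weighting by a left null vector of the Laplacian. Adding storage functions over an interconnection goes back to Willems [8]. Regular polygons are classical in cyclic pursuit [9], and Lemma 7 is a sample-and-hold argument in the style of [10]. The main new ingredient in Theorem 1 is a storage function for a single robot that bounds the $L^2$ gain from its neighbours' velocities to its own velocity by one.

## 3. Proof of Theorem 1

### 3.1 A storage function for one robot

Put $\bar B(r)=\frac1r\int_0^rB$. Then $0<\bar B\le B$ and $r\bar B'=B-\bar B$ for $r>0$. Define

$$S(z,h)=\int_0^rA-\bar B(r)\,z\cdot h,\qquad g=\nabla_zS,\qquad v=uh,$$

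with $S(0,h)=0$.

**Lemma 5.** *The function $S$ is $C^1$, and*

$$\tfrac12\int_0^rA\le S\le\tfrac32\int_0^rA, \tag{5}$$

$$|g|\ge\tfrac12A(r),\qquad |v|\le3|g|,\qquad g\cdot z\ge\tfrac13|g||z|, \tag{6}$$

$$\nabla_hS\cdot\Omega\le-|g-v|^2. \tag{7}$$

*Proof.* Since $|\bar B\,z\cdot h|\le\int_0^rB\le\frac12\int_0^rA$, we have (5).

For $z\ne0$ let $e=z/r$, and let $\phi\in[0,\pi]$ be the angle between $e$ and $h$. Differentiation gives

$$g=Ae-\bar Bh-(B-\bar B)\cos\phi\;e,\qquad \nabla_hS=-\bar Bz .$$

Both expressions tend to zero with $r$, and $S=o(r)$. So $S$ is $C^1$, and at $z=0$ all terms in (6) and (7) vanish.

For $z\neq0$ we have

$$g\cdot e=A-B\cos\phi\ge\tfrac12A,\qquad |g|\le A+B\le\tfrac32A,\qquad |v|\le\tfrac32A .$$

These give (6). Since $v=(A\cos\phi-B)h$,

$$g-v=A\,(e-\cos\phi\;h)+(B-\bar B)\,(h-\cos\phi\;e).$$

The vectors $e-\cos\phi\;h$ and $h-\cos\phi\;e$ both have length $\sin\phi$. Hence $|g-v|\le(A+B)\sin\phi$. By (3),

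$$\nabla_hS\cdot\Omega=-r\bar B\,C\sin^2\phi\le-(A+B)^2\sin^2\phi\le-|g-v|^2.\qquad\square$$

The lemma explains the term $-B$ in (2), which makes a robot reverse faster than it advances. On the heading axis, $S=\int_0^a u$. The asymmetry makes $S$ larger when the target is behind than when it is ahead, so turning towards the target lowers $S$.

### 3.2 A Lyapunov function for any network

Set $p_{ij}=0$ for non-edges with $j\ne i$, and $p_{ii}=1-\sum_{j\ne i}p_{ij}$. Then $P=(p_{ij})$ is stochastic and $\dot z_i=\sum_jp_{ij}(v_j-v_i)$. Write $S_i,g_i,v_i,A_i$ for the quantities belonging to robot $i$.

Young's inequality gives $(g_i-v_i)\cdot y\le\frac34|g_i-v_i|^2+\frac13|y|^2$. With $y=v_j-v_i$, it follows that

$$
\begin{aligned}
g_i\cdot y&=\tfrac12(|v_j|^2-|v_i|^2)-\tfrac12|y|^2+(g_i-v_i)\cdot y\\
&\le\tfrac12(|v_j|^2-|v_i|^2)-\tfrac16|y|^2+\tfrac34|g_i-v_i|^2 .
\end{aligned}
$$

Average with the weights $p_{ij}$ and add (7):

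$$\dot S_i\le\tfrac12\sum_jp_{ij}\bigl(|v_j|^2-|v_i|^2\bigr)-\tfrac16\sum_jp_{ij}|v_j-v_i|^2-\tfrac14|g_i-v_i|^2. \tag{8}$$

**Lemma 6.** *For every digraph there are constants $\gamma_i>0$ such that $V=\sum_i\gamma_iS_i$ satisfies*

$$\dot V\le-\tfrac18\sum_i|g_i|^2\le-\tfrac1{32}\sum_iA_i(r_i)^2. \tag{9}$$

*Proof.* Let $R$ be a closed class, meaning a strongly connected component with no outgoing edge. The restriction of $P$ to $R$ is stochastic and irreducible, so it has a positive stationary distribution $\pi$. Put $V_R=\sum_{i\in R}\pi_iS_i$. By stationarity the first terms in (8) cancel, and

$$-\dot V_R\ge\mathcal E_R:=\sum_{i\in R}\pi_i\Bigl(\tfrac16\sum_jp_{ij}|v_j-v_i|^2+\tfrac14|g_i-v_i|^2\Bigr).$$

Joining $i$ to $j$ by a path in $R$ and using the triangle inequality, we get a constant $M_1$ with

$$|g_i-g_j|^2\le M_1\mathcal E_R\qquad(i,j\in R).$$

Stationarity also gives $\sum_{i\in R}\pi_iz_i=0$. So for each $j\in R$ there is $i\in R$ with $g_j\cdot z_i\le0$. By (6),

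$$\tfrac13|g_i||z_i|\le g_i\cdot z_i\le(g_i-g_j)\cdot z_i .$$

Thus $|g_i|\le3|g_i-g_j|$. This also holds if $z_i=0$, because then $g_i=0$. Hence $|g_j|\le4|g_i-g_j|$, and

$$\dot V_R\le-\frac1{16M_1|R|}\sum_{j\in R}|g_j|^2. \tag{10}$$

Now let $T$ be the set of vertices in no closed class, and let $P_T$ be the corresponding principal submatrix. Every vertex of $T$ has a path leaving $T$, so $P_T$ has spectral radius less than $1$. Put $\eta^\top=\mathbf 1^\top\sum_{m\ge0}P_T^m$. Then $\eta_i\ge1$ and $\eta^\top(P_T-I)=-\mathbf 1^\top$.

For $V_T=\sum_{i\in T}\eta_iS_i$, inequality (8) and the bound $|v_j|\le3|g_j|$ give a constant $M_2$ with

$$
\begin{aligned}
\dot V_T&\le-\sum_{i\in T}\Bigl(\tfrac12|v_i|^2+\tfrac14|g_i-v_i|^2\Bigr)+M_2\sum_{j\notin T}|g_j|^2\\
&\le-\tfrac18\sum_{i\in T}|g_i|^2+M_2\sum_{j\notin T}|g_j|^2 .
\end{aligned}
$$

If $T$ is empty, take $V_T=0$. By (10), the function $V=V_T+M_3\sum_RV_R$ satisfies the first inequality in (9) when $M_3$ is large. The second follows from (6). $\square$

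The network enters only through the coefficients $\gamma_i$, which the robots never use.

### 3.3 Stability and rates

Let $\rho=\max_ir_i$. Each integral $\int_0^rA_i$ is strictly increasing in $r$. It is unbounded, because $A_i(r)\ge2B_i(1)>0$ for $r\ge1$. By (5), $V$ lies between two class $\mathcal K_\infty$ functions of $\rho$, uniformly in the headings.

By (9), $\rho$ stays bounded. The inputs are then bounded, so solutions exist for all $t\ge0$. Moreover, $\dot V\le-\frac1{32}\min_iA_i(\rho)^2$. The standard Lyapunov comparison argument gives a $\mathcal{KL}$ estimate for $\rho$.

If $G$ is rooted, it has exactly one closed class, so $\ker(P-I)=\operatorname{span}\{\mathbf 1\}$. Then $\rho$ and $D$ are both norms on the space of positions modulo translations. Thus $\rho\asymp D$, and $\Gamma$ is UGAS.

If $G$ is not rooted, it has at least two closed classes. Place all robots of one class at one point, and all robots of another at a different point. These robots never move, so rendezvous fails.

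For the rate, let $0<D_0\le\bar D$. Then $\rho$ stays in a fixed bounded interval, on which $A_i(r)\asymp r^{q+1}$. By (5) and (9), the function $W=V^{1/(q+2)}$ satisfies

$$W\asymp\rho\asymp D,\qquad \dot W\le-\lambda W^{q+1}$$

for some $\lambda>0$. Integration gives $W(t)\le W(0)(1+\lambda qW(0)^qt)^{-1/q}$, and hence (4).

Finally, $|u_i|\le\frac32A_i(r_i)\lesssim W^{q+1}\lesssim-\dot W$. Therefore $\int_0^\infty|u_i|\,dt\lesssim W(0)\lesssim D_0$. Each position converges, and the limits agree because $D\to0$. For F1 we have $A=r^2$ exactly, so all these comparisons are global. $\blacksquare$

## 4. Regular polygons and the proof of Theorem 2

Identify the plane with $\mathbb C$ and index the robots by $j\in\mathbb Z_n$. Let robot $j$ sense robot $j+l$, where $\gcd(l,n)=1$. This graph is a directed cycle through all the robots. Put $\alpha=2\pi l/n\in(0,2\pi)$ and consider the configurations

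$$x_j=e^{2\pi\mathrm ij/n}x_0,\qquad h_j=e^{2\pi\mathrm ij/n}h_0 .$$

In every robot's body frame, the centre of the polygon is at $c=-\bar h_0x_0$ and the neighbour is at $\zeta=(1-e^{\mathrm i\alpha})c$. All robots apply the same inputs, so the symmetry persists, even when $l$ switches. Differentiation gives

$$\dot c=X_\alpha(c):=-u(\zeta)-\mathrm i\,\omega(\zeta)\,c,\qquad\zeta=(1-e^{\mathrm i\alpha})c. \tag{11}$$

Every solution of (11) gives a motion of the team on a regular polygon of radius $|c|$. For fixed $\alpha$, put $\mu=1-e^{\mathrm i\alpha}$. Then

$$\dot\zeta=-\mu\,u(\zeta)-\mathrm i\,\omega(\zeta)\,\zeta. \tag{12}$$

Under the hypothesis of Theorem 2, the origin is asymptotically stable for (12) whenever $\alpha/2\pi\in(0,1)$ is rational.

**Proof of (a).** Let $\ell$ be the differential of $u$ at $0$. The linearization of (12) is $\zeta\mapsto-\mu\,\ell(\zeta)$, which has the eigenvalue $-\ell(\mu)$. Stability forces $\ell(\mu)\ge0$. The directions of the available $\mu$ are dense among the directions of the right half-plane. Hence $\ell(\zeta)=\lambda a$ for some $\lambda\ge0$.

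Suppose $\lambda>0$. Take $n=4$, so that $\mu=1+\mathrm i\varepsilon$ with either sign $\varepsilon=\pm1$. Equation (12) reads

$$\dot a=F:=-u+\omega b,\qquad \dot b=F_\varepsilon:=-\varepsilon u-\omega a .$$

We have $\nabla F(0)=(-\lambda,0)$. Near $0$, the set $\{F=0\}$ is therefore a curve $a=\nu(b)=o(b)$, independent of $\varepsilon$. On this curve,

$$F_\varepsilon=-\omega\,(\varepsilon b+\nu(b)).$$

The origin is an isolated equilibrium, so $\omega$ is nonzero on the curve for small $b>0$ and has constant sign there. Choose $\varepsilon$ so that $F_\varepsilon(\nu(b),b)>0$ for small $b>0$.

The linearization has eigenvalues $-\lambda$ and $0$, and its kernel is the $b$-axis. The centre manifold theorem for $C^1$ vector fields [11] gives a locally invariant $C^1$ curve $a=m(b)$ with $m(0)=m'(0)=0$. Invariance means $F(m,b)=m'F_\varepsilon(m,b)$. As $b\to0$,

$$\tfrac\lambda2|m-\nu|\le|F(m,b)|=o(1)\,|F_\varepsilon(m,b)| .$$

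Since $F_\varepsilon$ is locally Lipschitz, it follows that

$$|F_\varepsilon(m,b)-F_\varepsilon(\nu,b)|\le o(1)\,|F_\varepsilon(m,b)| .$$

So $\dot b>0$ on the centre manifold for all small $b>0$. This contradicts stability. Hence $\nabla u(0)=0$.

On a directed cycle, $|\dot D|\le2\sup_{|\zeta|\le D}|u(\zeta)|$ almost everywhere. The right side is $o(D)$ as $D\to0$, which excludes exponential convergence. If $K$ is locally $C^{1,1}$, the right side is at most $LD^2$ for $D\le1$, with $L$ a constant. Then $y=\min(D,1)$ satisfies $\dot y\ge-Ly^2$, so $D(t)\ge y(0)/(1+Ly(0)t)$.

**Proof of (b).** Take $n=2$, so that $\mu=2$ and $D=|\zeta|$. By (a), equation (12) has the form $\dot\zeta=Y(\zeta)+O(|\zeta|^3)$, where $Y$ is a homogeneous quadratic polynomial field.

Put $\delta=D_0$, $\zeta=\delta\xi$ and $\theta=\delta t$. A prime denotes $d/d\theta$. Then $|\xi(0)|=1$, and (4) gives

$$\xi'=Y(\xi)+O(\delta),\qquad|\xi(\theta)|\le M(1+\delta^{q-1}\theta)^{-1/q}\le M. \tag{13}$$

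Letting $\delta\to0$ and using homogeneity shows that every forward solution of $\xi'=Y(\xi)$ is bounded.

The odd function $\det(\xi,Y(\xi))$ vanishes at some unit vector $e$, so $Y(e)$ is a multiple of $e$. That multiple is zero, since otherwise a solution on the line $\mathbb Re$ would blow up. In orthonormal coordinates $(s,y)$ with $e=(1,0)$, we thus have

$$Y(s,y)=y\,(\beta_1s+\beta_2y,\ \beta_3s+\beta_4y).$$

Suppose $\beta_3=0$. Boundedness of the solutions of $y'=\beta_4y^2$ forces $\beta_4=0$. Boundedness of the solutions of $s'=y(\beta_1s+\beta_2y)$, for every constant $y$, then forces $\beta_1=\beta_2=0$. So $Y=0$, and $\xi'=O(\delta)$ in (13).

Suppose $\beta_3\ne0$. Start (13) at $(s,y)=(-\operatorname{sign}\beta_3,0)$. In a small fixed disc around this point, $\beta_3s+\beta_4y\le-|\beta_3|/2$. While the solution stays in that disc, the equation for $y$ gives $y=O(\delta)$. So again $\xi'=O(\delta)$.

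In both cases there is $\lambda>0$ such that, for every small $\delta$, some solution has $|\xi(\lambda/\delta)|\ge\frac12$. By (13),

$$\tfrac12\le M(1+\lambda\delta^{q-2})^{-1/q}.$$

Letting $\delta\to0$ gives $q\ge2$. $\blacksquare$

## 5. Switching graphs

Use (11) to define $X_\alpha$ on $\mathbb C\setminus\{0\}$ for every $\alpha\in(0,2\pi)$.

Call a continuous function $H:\mathbb C\to\mathbb R$ a *barrier* if:

- $H(0)<0$, and $|H(c)|\to\infty$ as $|c|\to\infty$;
- the set $Z=\{H=0\}$ is nonempty, and $H$ is $C^1$ near $Z$;
- for each $c\in Z$ there is $\alpha$ with $\nabla H(c)\cdot X_\alpha(c)>0$.

**Lemma 7.** *If a barrier exists, the conclusion of Theorem 3 holds. One may take any prime $n$ for which the required angles $\alpha$ can be chosen among the multiples of $2\pi/n$.*

*Proof.* The inequality $\nabla H\cdot X_\alpha>0$ is open in $(c,\alpha)$, and $Z$ is compact. So every sufficiently large prime $n$ has the stated property. For prime $n$, each shift $l=1,\dots,n-1$ defines a cycle through all the robots.

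For small $\varepsilon>0$, the set $N=\{0\le H\le\varepsilon\}$ is compact, and $\max_l\nabla H\cdot X_{2\pi l/n}$ has a positive lower bound on it. By uniform continuity we can choose $\tau>0$ so that:

1. from any point of $N$, the field attaining this maximum increases $H$ throughout a time interval of length $\tau$;
2. none of the $n-1$ fields lowers $H$ from $\varepsilon$ to $0$ within time $\tau$.

Start on $Z$. At each time $m\tau$, choose a maximizing shift if $c\in N$, and any shift otherwise. Then $H(c(t))\ge0$ as long as the solution exists. Since $H(0)<0$, the radius $|c(t)|$ is bounded away from zero. $\square$

Let

$$\mathcal C_c=\{(1-e^{\mathrm i\alpha})c:0<\alpha<2\pi\}.$$

This is the circle with centre $c$ through the origin, with the origin removed. It is the set of possible neighbour positions in (11).

**Lemma 8.** *If $\operatorname{Re}c_0\ne0$ and three values of $K$ on $\mathcal C_{c_0}$ positively span $\mathbb R^2$, then there is a barrier using only the three corresponding angles.*

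*Proof.* The map $(u,\omega)\mapsto-u-\mathrm i\omega c_0$ is a real linear isomorphism. So the three vectors $X_\alpha(c_0)$ positively span the plane. Every unit vector then has an inner product with one of them that exceeds a fixed positive constant. By continuity, $H(c)=\delta-|c-c_0|^2$ is a barrier for small $\delta>0$. $\square$

### Proof of Theorem 3

Suppose the conclusion fails for $K$. Then no barrier exists. Also $X_\pi$ has no zero, since a zero would keep two robots at constant distance. In particular, $K$ never vanishes. Define

$$\kappa(\zeta)=\frac{2b}{|\zeta|^2},\qquad E=\omega-\kappa u .$$

The inversion $w=2/\bar\zeta$ preserves rays from the origin and maps $\mathcal C_c$ onto the line $\operatorname{Re}(\bar cw)=1$. We have $\kappa=\operatorname{Im}w$. So if $\operatorname{Re}c\ne0$, then $\kappa$ takes every real value on $\mathcal C_c$. On $\mathcal C_{\mathrm iR}$, with $R\ne0$ real, we have $\kappa=1/R$, and

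$$X_\alpha(\mathrm iR)=R\omega-u=R\,E(\zeta)\in\mathbb R. \tag{14}$$

**Step 1: $E$ does not take both signs in the upper half-plane, nor in the lower one.**

The circles $\mathcal C_{\mathrm iR}$ cover the two open half-planes. By (14) with $\alpha=\pi$, the value $E(2\mathrm iR)$ is never zero. Its sign is therefore constant for $R>0$ and constant for $R<0$. It suffices to show that $E$ cannot take both signs on one such circle.

Suppose it does, so that $X_\alpha(\mathrm iR)>0>X_\beta(\mathrm iR)$ for some $\alpha,\beta$. Move $\alpha$ towards $\beta$, stopping just before the first zero of $X_\alpha(\mathrm iR)$. At that zero, $K$ is a nonzero vector on the line $u=R\omega$, whereas its value at $\beta$ is off this line. We may therefore assume that the values of $K$ at $\alpha$ and $\beta$ are linearly independent.

Write $c=s+\mathrm i(R+y)$. In the coordinates $(s,y)$, the field (11) is $(\omega(R+y)-u,\ -\omega s)$. Near $(0,0)$, the fields $X_\alpha$ and $X_\beta$ are thus positive multiples of

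$$(1,\,sf_\alpha)\quad\text{and}\quad-(1,\,sf_\beta),\qquad\text{where } f=\frac{-\omega}{\omega(R+y)-u}$$

is evaluated with the respective neighbour. Linear independence gives $f_\alpha\ne f_\beta$ at $(0,0)$. After replacing the coordinate $y$ by $-y$ if necessary, we have $f_\alpha>f_\beta$ nearby.

Put $p=s+y$ and $Q=\frac12(p^2+y^2)$. The derivatives of $Q$ along the two displayed fields are

$$p+(p^2-y^2)f_\alpha\qquad\text{and}\qquad-p-(p^2-y^2)f_\beta .$$

If $|p|<|y|$, their sum is negative. If $|p|\ge|y|$ and $p$ is small and nonzero, they have opposite signs. So one of them is negative at each point of a punctured neighbourhood of $(0,0)$. Then $\delta-Q$ is a barrier for small $\delta>0$, a contradiction.

**Step 2: the signs in the two half-planes cannot agree.**

Suppose they agree. Reflecting the plane replaces $K(\zeta)$ by $(u(\bar\zeta),-\omega(\bar\zeta))$ and $E(\zeta)$ by $-E(\bar\zeta)$. We may therefore assume $E\ge0$ everywhere.

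We claim that, for each $c\ne0$, the vector $-\mathrm ic$ is a limit of positive multiples of vectors $X_\alpha(c)$. For $c=\mathrm iR$ this follows from (14) with $\alpha=\pi$. Now let $\operatorname{Re}c\ne0$. If $u$ vanishes somewhere on $\mathcal C_c$, then $\omega>0$ there and $X_\alpha(c)=-\mathrm i\omega c$. Otherwise $u$ has constant sign on $\mathcal C_c$. Since $\omega\ge\kappa u$ and $\kappa$ takes all real values, $\omega/|u|$ is unbounded above. Along a suitable sequence, $\omega>0$ and $X_\alpha(c)/\omega\to-\mathrm ic$. This proves the claim.

The function $u$ is not identically zero, since otherwise no robot would move. Choose a nonreal $\zeta_0$ with $u(\zeta_0)\ne0$. The centres $c$ with $\zeta_0\in\mathcal C_c$ form a nonvertical line. Choose $c_0$ on this line with $u(\zeta_0)\operatorname{Re}c_0<0$, and let $\alpha_0$ be the corresponding angle. Then

$$X_{\alpha_0}(c_0)\cdot c_0=-u(\zeta_0)\operatorname{Re}c_0>0 .$$

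So $X_{\alpha_0}$ points strictly out of the circle $|c|=|c_0|$ for $\arg c$ in some short closed interval $I$ around $\arg c_0$.

Take a smooth $2\pi$-periodic function $\chi$ with $\chi'>0$ outside $I$. Put

$$H(c)=|c|\,e^{-\delta\chi(\arg c)}-|c_0| .$$

At a zero of $H$ with $\arg c\notin I$, we have $\nabla H\cdot(-\mathrm ic)=\delta|c_0|\chi'>0$. By the claim, some $X_\alpha$ increases $H$ there. At the zeros with $\arg c\in I$, the field $X_{\alpha_0}$ increases $H$ if $\delta>0$ is small. Thus $H$ is a barrier, a contradiction.

**Step 3: the signs cannot be opposite.**

Suppose they are. Exchanging the front and back of the robots replaces $K(\zeta)$ by $(-u(-\zeta),\omega(-\zeta))$ and $E(\zeta)$ by $E(-\zeta)$. We may therefore assume $bE\ge0$.

By continuity, $\omega=E=0$ on the real axis. Each real half-axis is invariant under $X_\pi$, with $\dot c=-u(2c)\ne0$. We must have $au>0$ on the real axis, since otherwise two robots would move apart forever.

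Let $\psi_+$ and $\psi_-$ be continuous arguments of $u+\mathrm i\omega$ on the closed upper and lower half-planes, with the origin removed. Normalize both to be zero on the positive axis. We have

$$E=|K|\sqrt{1+\kappa^2}\,\sin(\psi_\pm-\arctan\kappa).$$

The sign of $E$ and connectedness give

$$0\le\psi_+-\arctan\kappa\le\pi,\qquad-\pi\le\psi_--\arctan\kappa\le0. \tag{15}$$

In particular, $\psi_\pm=\pm\pi$ on the negative axis.

Along an arc of $\mathcal C_c$ with $\operatorname{Re}c\ne0$, the argument of $K$ changes by at most $\pi$ in absolute value. Otherwise it would take three values $\psi_0,\ \psi_0+\beta,\ \psi_0+2\beta$ with $\pi/2<\beta<\pi$, and Lemma 8 would give a barrier.

Take $\zeta$ in the open upper half-plane and $\zeta'$ in the open lower half-plane, not collinear with $0$. Their arguments are taken in $(-\pi,\pi)$. They lie on a common circle $\mathcal C_c$, and the arc from $\zeta'$ to $\zeta$ is the inversion of a line segment. This arc crosses the real axis exactly once, at a nonzero point, so $\operatorname{Re}c\ne0$. There are two cases.

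- If $\arg\zeta-\arg\zeta'<\pi$, the arc crosses the positive axis. The argument of $K$ changes by $\psi_+(\zeta)-\psi_-(\zeta')$. Hence $\psi_+(\zeta)-\psi_-(\zeta')\le\pi$.
- If $\arg\zeta-\arg\zeta'>\pi$, the arc crosses the negative axis. The argument of $K$ changes by $\psi_+(\zeta)-\psi_-(\zeta')-2\pi$. Hence $\psi_+(\zeta)-\psi_-(\zeta')\ge\pi$.

A pair of points on opposite rays is a limit of pairs of both kinds. Therefore

$$\psi_+(t\zeta)=\psi_-(-\zeta)+\pi\qquad(t>0,\ \operatorname{Im}\zeta>0).$$

So $\psi_+$ is constant on each ray. As $t\to0$ we have $\kappa(t\zeta)\to+\infty$, and (15) gives $\psi_+\ge\pi/2$ throughout the open upper half-plane. This contradicts continuity at the positive axis, where $\psi_+=0$.

Steps 1–3 exclude every possibility, which proves the theorem. $\blacksquare$

### Proof of Proposition 4

First let $k=1$. On the line $\zeta=se^{\mathrm i\pi/4}$, the feedback (1) takes the values $K_s=(s|s|,-s)/\sqrt2$. The vectors $K_1$ and $K_3$ are independent, and

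$$3K_1+K_3+3K_{-2}=0 .$$

So these three vectors positively span the plane. This property survives small perturbations.

A sufficiently large circle tangent to the line at $0$ passes close to the three points, and its centre $c_0$ has nonzero real part. Hence, for a large prime $n$, there are three multiples of $2\pi/n$ whose values of $K$ on $\mathcal C_{c_0}$ positively span the plane.

Changing $k$ to another nonzero value applies an invertible linear map to these vectors. Lemmas 7 and 8 therefore give the conclusion for every $k\ne0$, with this same $n$ and some dwell time $\tau_0(k)$.

For the feedback (1), the fields $X_\alpha$ are positively homogeneous of degree two. If $c(t)$ is the solution just constructed, then $\lambda c(\lambda t)$ is a solution with dwell time $\tau_0/\lambda$. Choose $\lambda=\tau_0/\tau$. $\blacksquare$

## 6. What remains open

We have not decided whether the unmodified feedback (1), with normalized weights, admits one gain for all fixed rooted digraphs. In Theorem 3 the team size depends on $K$. The theorem therefore leaves open whether a static feedback designed for a known $n$ can tolerate switching.
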